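\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tiny@}{N^{-\infty}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A local limit theorem for the Wright--Fisher model\\ with general mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the transition and stationary probabilities of the $K$-allele Wright--Fisher chain up to a relative error $O((\log N)^c/N)$, at every state including those on the boundary. The scaled mutation rates are arbitrary positive numbers, selection may be frequency dependent, and the limiting diffusion need not be reversible. More generally, for every sample size $n\le N$, the probability of each sample equals its diffusion approximation times a product of explicit factors, one for each allele, with the same relative error. The estimate is uniform in the initial state and in all times of order $N$ or larger, and its rate is optimal up to the logarithm. The proof is a prelimit generator comparison in which the mutation rates are frozen at the target state.
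\end{abstract}

\section{Introduction}

Consider a Wright--Fisher population of $N$ genes, each having one of $K\ge2$ types. Write $|\cdot|$ for the $\ell^1$ norm, and let
\[
\Delta=\{x\in[0,1]^K:|x|=1\},\qquad S_n=\{l\in\Z_+^K:|l|=n\}.
\]
The vector $X(t)\in S_N$ of type counts in generation $t$ is the Markov chain with transition probabilities
\begin{equation}\label{eq:chain}
P(k,l)=B_l\bigl(q_N(k/N)\bigr),\qquad B_l(x)=|l|!\prod_{i=1}^K\frac{x_i^{l_i}}{l_i!},
\end{equation}
where $q_N:\Delta\to\Delta$ describes selection and mutation. We assume throughout that
\begin{equation}\label{eq:ass}
q_N(x)=x+\frac{b(x)}N+O(N^{-2})\ \text{ uniformly},\qquad b\in C^\infty(\Delta;\R^K),\qquad b_i(x)>0\ \text{ if }x_i=0.
\end{equation}
For example, type $i$ may have fitness $1+\sigma_i(x)/N$ for any smooth $\sigma_i$, and mutate to type $j$ with probability $u_{ij}/2N$ for any $u_{ij}>0$. The neutral model with parent independent mutation is the case where $\sigma=0$ and $u_{ij}$ does not depend on $i$.

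The chain is intractable, and since \cite{W31} it has been standard to replace $X(t)/N$ by $Z(t/N)$, where $Z$ is the diffusion on $\Delta$ with generator
\[
L=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j+\sum_ib_i(x)\partial_i .
\]
Inference is based on sampling probabilities. If $n$ genes are drawn without replacement from generation $t$, their type counts equal $l\in S_n$ with probability $\E H_l(X(t))$, where
\[
H_l(k)=\binom Nn^{-1}\prod_{i=1}^K\binom{k_i}{l_i}.
\]
The diffusion approximation to this probability is $\E B_l(Z(t/N))$. When $n=N$, the function $H_l$ is the indicator of the state $l$.

Existing error bounds mostly concern smooth test functions and neutral models. \cite{EN77} obtained the rate $1/N$ for two alleles. For $K$ alleles, \cite{GRR17} used Stein's method to compare the stationary law with a Dirichlet law, at rate $N^{-1/2}$ under parent independent mutation. \cite{BG25} used the prelimit generator comparison of \cite{B22} to reach $1/N$ for $C^4$ test functions, provided one mutation parameter is large enough. \cite{CXXZ24} proved this rate for $C^4$ test functions uniformly in time, again for neutral parent independent mutation. For infinitely many alleles, \cite{GR21} treated samples of size up to about $N^{1/6}$.

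Such bounds do not determine the probability of a single state or of a large sample. Indeed, the diffusion gives these probabilities incorrectly when some allele is rare. This was seen by \cite{F30}, who used a branching process to correct the terminal frequency classes in the limit of rare mutation. The corresponding distortion of the neutral frequency spectrum of a large sample has been studied by \cite{WT03}, \cite{Fu06}, \cite{BCS14} and \cite{MV18}. We show that, for every model satisfying \eqref{eq:ass}, a correction of Fisher's type accounts for the whole discrepancy up to a relative error of nearly $1/N$.

Two definitions are needed. First, fix $s$ so large that the functions
\[
\beta_i(x)=2b_i(x)+sx_i
\]
are positive on $\Delta$. Then $|\beta(x)|=s$, and on the face $x_i=0$ the number $\beta_i(x)$ is the scaled rate of mutation into type $i$. Second, for $\lambda>0$ put $\lambda_0=\lambda$, $\lambda_{j+1}=1-e^{-\lambda_j}$ and
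\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\sum_{j\ge0}\log\frac{\sinh(\lambda_j/2)}{\lambda_j/2}.
\end{equation}
This function extends holomorphically to the disc $|1-\lambda|<1$. For $a>0$, $0<\alpha\le1$ and $m\in\Z_+$, define
\begin{equation}\label{eq:kappa}
v_a(m)=\frac{\Gamma(m+a)}{\Gamma(a)\,m!},\qquad
\kappa_a(m;\alpha)=\frac{[z^m]\,(1-z)^{-a}e^{-a\Lambda(\alpha(1-z))}}{v_a(m)},\qquad
w_a(m)=v_a(m)\kappa_a(m;1),
\end{equation}
where $[z^m]$ extracts a Taylor coefficient.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ass} and let $\tau_0>0$. There is a constant $c$ such that, with $\epsilon_N=(\log N)^c/N$,
\begin{equation}\label{eq:main}
\E_kH_l(X(t))=\E_{k/N}B_l\bigl(Z(t/N)\bigr)\,\prod_{i=1}^K\kappa_{\beta_i(l/n)}\Bigl(l_i;\frac nN\Bigr)\,\bigl(1+O(\epsilon_N)\bigr)
\end{equation}
as $N\to\infty$, uniformly in the initial state $k\in S_N$, the time $t\ge\tau_0N$, the sample size $1\le n\le N$ and the sample $l\in S_n$. The same holds when $X$ and $Z$ are both stationary.
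\end{theorem}

Let $\psi_\theta$ be the Dirichlet density with parameter $\theta$, with respect to $dx=dx_1\cdots dx_{K-1}$. We shall see that $Z$ has a transition density of the form $p_\tau(y,x)=g_\tau(y,x)\psi_{\beta(x)}(x)$, where $g_\tau(y,\cdot)$ is positive and continuous on the closed simplex.

\begin{corollary}\label{cor:main}
For a suitable $c$, the following hold uniformly in $k\in S_N$ and $\tau_0N\le t\le\infty$, where $t=\infty$ refers to the stationary laws.
\begin{enumerate}
\item[(i)] For every $l\in S_N$, with $x=l/N$,
\[
P^t(k,l)=\frac{g_{t/N}(k/N,x)}{v_s(N)}\prod_{i=1}^Kw_{\beta_i(x)}(l_i)\,\bigl(1+O(\epsilon_N)\bigr).
\]
If all $l_i\ge1$, this equals $N^{1-K}p_{t/N}(k/N,x)\bigl(1+O(\epsilon_N+\sum_i1/l_i)\bigr)$.
\item[(ii)] Suppose that $b_i=\frac12(\vartheta_i-|\vartheta|x_i)+x_i(\partial_iU-\sum_jx_j\partial_jU)$ with $\vartheta_i>0$ and $U$ smooth, so that $Z$ has Wright's stationary density, proportional to $e^{2U}\psi_\vartheta$. Then there is a constant $c_N$ such that the stationary probability of every $l\in S_N$ is
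\[
c_N\,e^{2U(l/N)}\prod_{i=1}^Kw_{\vartheta_i}(l_i)\,\bigl(1+O(\epsilon_N)\bigr).
\]
\item[(iii)] Let $d_n$ be the total variation distance between the laws of an $n$-sample from $X(t)$ and from $Z(t/N)$, and let $\beta_*=\min_i\min_{x_i=0}\beta_i(x)$. If $\beta_*\ge1$, then $d_n=O(\epsilon_N)$. If $\beta_*<1$, then
\[
\frac{n^{1-\beta_*}}{N(\log N)^c}-O(\epsilon_N)\le d_n\le O\bigl(n^{1-\beta_*}\epsilon_N\bigr).
\]
\item[(iv)] The Wasserstein distance between $X(t)/N$ and $Z(t/N)$ is $O(\epsilon_N)$. For test functions bounded in $C^4(\Delta)$ the error is $O(1/N)$.
\end{enumerate}
\end{corollary}

The factor $\kappa_a(m;\alpha)$ is $1+O(\alpha/(m+1))$, so it matters only for alleles that are rare in a sample comparable in size to the population. The choice of $s$ affects the product in \eqref{eq:main} only by $O(1/N)$. Thus selection enters only through the diffusion. The sequence $w_a$ is an invariant measure of the branching process with Poisson$(1)$ offspring and Poisson$(a/2)$ immigration; see \eqref{eq:Omega}, and \cite{P71} for such processes. Numerically, $\kappa_a(0;1)=e^{-a\Lambda(1)}$ with $\Lambda(1)\approx0.1003$. As $a\to0$ we have $\kappa_a(1;1)\to1+\Lambda'(1)\approx1.1205$, which is Fisher's constant for singletons.

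No correction factor that is independent of the initial state can give an error $o(1/N)$. To see this, take $K=2$, $b_1=\frac12-x_1$, $q_N=x+b/N$, $n=1$ and $t=N$, and start from frequency $y$. The probabilities of sampling type $1$ are $\frac12+(y-\frac12)(1-1/N)^N$ and $\frac12+(y-\frac12)e^{-1}$. For $y=0$ and $y=1$ their difference has exact order $1/N$, with opposite signs. We have not optimised the power of the logarithm. The constants depend on the model, and we make no claim when some mutation rates vanish.

In the prelimit approach to Stein's method, one solves the Stein equation for the chain and integrates the solution against the law of the diffusion. This requires a way to pass between the lattice and the simplex, and bounds on the solution, called Stein factors. \cite{BG25} interpolate the solution by splines, and bound it by a coupling that relies on neutral parent independent mutation. We instead discretise the law of the diffusion, using the weights $w_a$. We also observe that every model satisfying \eqref{eq:ass} is, up to $O(N^{-2})$, a parent independent model whose mutation parameter $\beta(x)$ depends on the state. Freezing this parameter at the target state gives a chain with a neutral genealogy, which supplies the Stein factors. The freezing error is then absorbed by a contraction argument. Freezing coefficients is a familiar device in local limit theorems for uniformly elliptic chains \citep{KM00}, where no boundary correction arises.

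Section~\ref{sec:proof} states five lemmas and deduces the results from them. The lemmas are proved in the appendices.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Notation}

\begin{itemize}
\item Constants $C,c>0$ may change from line to line. They depend only on $K$, $b$, $s$, $\tau_0$ and the constant in \eqref{eq:ass}, and $N$ is always large. We write $A\asymp A'$ if $cA'\le A\le CA'$. We write $A\lesssim A'$ or $A=\tO(A')$ if $|A|\le C(\log N)^CA'$. A quantity is \emph{negligible}, written $N^{-\infty}$, if it is $O(N^{-r})$ for every $r$.

\item We write $\nu(f)$ for the integral of $f$ against a measure $\nu$, and $e_i$ for the unit vectors. A function on $\Delta$ is evaluated at $k\in S_N$ by putting $x=k/N$. Derivatives are taken along $\Delta$. Let $\|F\|_\Delta$ be the least $M$ such that, in the interior of $\Delta$,
\[
|F|+|\nabla F|\le M,\qquad|\nabla^2F(x)[h,h]|\le M\sum_ih_i^2/x_i\quad\text{whenever }\sum_ih_i=0.
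\]
Since $|h|^2\le\sum_ih_i^2/x_i$, we have $\|F\|_\Delta\le C\|F\|_{C^2}$ and $\|FF'\|_\Delta\le C\|F\|_\Delta\|F'\|_\Delta$.

\item Let $2\theta_0=\min_{i,x}\beta_i(x)$ and $\Theta=\{\theta\in[\theta_0,\infty)^K:|\theta|=s\}$. Let $\D_\theta$ be the Dirichlet law. For $l\in S_n$ with $n\ge1$,
\begin{equation}\label{eq:DM}
\D_\theta(B_l)=\frac{\prod_iv_{\theta_i}(l_i)}{v_{|\theta|}(n)}\asymp n^{1-K}\prod_i\Bigl(\frac{l_i+1}n\Bigr)^{\theta_i-1},
\end{equation}
locally uniformly in $\theta\in(0,\infty)^K$. In particular, $cn^{-C}\le\D_\theta(B_l)\le Cn^{|\theta-\theta'|}\D_{\theta'}(B_l)$ for $\theta,\theta'\in\Theta$. We put
\[
\psi(x)=\psi_{\beta(x)}(x),\qquad\omega(l)=\D_{\beta(l/n)}(B_l),\qquad\kappa_\theta(l;\alpha)=\prod_i\kappa_{\theta_i}(l_i;\alpha).
\]

\item Let $R=N+s/2$. For $\theta\in\Theta$, the \emph{frozen chain} has kernel $P_\theta(k,l)=B_l(q_\theta(k))$, where $q_\theta(k)=(k+\theta/2)/R$. The operator $L_\theta$ is $L$ with drift $(\theta-sx)/2$. A sample from a multinomial population is multinomial, so
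\begin{equation}\label{eq:frozen}
PH_l=B_l(q_N),\qquad P_\theta H_l=B_l(q_\theta),\qquad q_N(k/N)-q_\theta(k)=\frac{\beta(k/N)-\theta}{2N}+O(N^{-2}).
\end{equation}

\item For $l\in S_n$ let $\cB_l(r)=\{x\in\Delta:\sum_i(\sqrt{nx_i}-\sqrt{l_i})^2\le r^2\}$. Relative entropy dominates the squared Hellinger distance, which gives the first of the bounds
\begin{equation}\label{eq:ball}
B_l\le e^{-r^2}\ \text{ off }\cB_l(r);\qquad|nx_i-l_i|\le2r\sqrt{l_i}+r^2,\quad|x-l/n|\le\frac{2r}{\sqrt n}\ \text{ on }\cB_l(r).
\end{equation}
\end{itemize}

\subsection{Outline of the proof}

The argument has three steps.
\begin{enumerate}
\item We show that the density of $Z(\tau)$ relative to $\psi$ is regular up to the boundary.
\item We use this density to build measures $\mu_t$ on $S_N$ that solve the forward equation of the chain up to a relative error $\tO(n/N^2)$, when tested on samples of size $n$.
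\item The population has $O(N/j)$ ancestors $j$ generations back. The errors therefore add up to $\sum_j\tO(1/(Nj))=\tO(1/N)$.
\end{enumerate}

\subsubsection{The diffusion}

Let $Q_\tau$ be the semigroup of $Z$, and $\pi_\tau$ the law of $Z(\tau)$ given $Z(0)=y$. The next two lemmas are proved in Appendix~\ref{app:diff}.

\begin{lemma}\label{lem:diff}
The following hold uniformly in $y\in\Delta$, $\tau\ge\tau_0$, $1\le n\le N$ and $l\in S_n$.
\begin{enumerate}
\item[(a)] We have $\pi_\tau(dx)=g_\tau(x)\psi(x)dx$, with $g_\tau$ continuous on $\Delta$ and $g_\tau\asymp1$. Also $\pi_\tau(B_l)\asymp\omega(l)$.
\item[(b)] There are polynomials $G_\tau$, depending on $N$, such that $\|\partial_\tau^jG_\tau\|_\Delta\lesssim1$ and $\|\partial_\tau^j(g_\tau-G_\tau)\|_\infty\lesssim1/N$ for $j=0,1,2$.
\item[(c)] $|\pi_\tau((x-l/n)B_l)|+\pi_\tau(|x-l/n|^2B_l)\lesssim\omega(l)/n$.
\end{enumerate}
\end{lemma}

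\begin{lemma}\label{lem:smooth}
The diffusion has a unique stationary law $g_\infty\psi\,dx$, and $g_\tau\to g_\infty$ uniformly. For all $t\ge0$, $k\in S_N$ and $h\in C^4(\Delta)$,
\[
|P^th(k)-Q_{t/N}h(k/N)|\le C\|h\|_{C^4}/N.
\]
\end{lemma}

\subsubsection{Discretisation and generator expansion}

The properties of $\kappa$ are proved in Appendix~\ref{app:kappa}.

\begin{lemma}\label{lem:kappa}
There is $\delta>0$ such that $\kappa_a(m;\alpha)$ extends holomorphically to $\Re a>0$, $0<|\alpha|<2$, $|\arg\alpha|<\delta$. There, uniformly in $m$ and locally uniformly in $a$,
\[
|\kappa_a(m;\alpha)-1|\le\frac{C|\alpha|}{m+1},\qquad|\partial_\alpha\kappa_a(m;\alpha)|+|\partial_\alpha^2\kappa_a(m;\alpha)|\le C.
\]
For real $a$ and $0<\alpha\le1$ we have $\kappa_a(m;\alpha)\asymp1$ and $\Lambda(\alpha)\asymp\alpha$.
\end{lemma}

The lattice versions of $\psi_\theta$ and $\psi$ are the measures on $S_N$ given by
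\[
\mu_\theta(k)=\frac{\prod_iw_{\theta_i}(k_i)}{v_s(N)}\asymp\D_\theta(B_k),\qquad\mu(k)=\mu_{\beta(k/N)}(k).
\]

\begin{lemma}\label{lem:gen}
If $\|F\|_\Delta\le1$, $1\le n\le N$ and $l\in S_n$, then
\begin{align}
\mu\bigl(F\,(P-I)H_l\bigr)&=\frac1N\int F\,(LB_l)\,\psi\,dx+\tO(n/N^2)\,\omega(l),\label{eq:gen1}\\
\mu(FH_l)&=\int F\,\kappa_{\beta(x)}(l;n/N)\,B_l\,\psi\,dx+\tO(1/N)\,\omega(l).\label{eq:gen2}
\end{align}
Moreover, $\int|LB_l|\psi\,dx\lesssim n\,\omega(l)$, and $\mu(h)-\int h\psi\,dx\lesssim\|h\|_{C^1}/N$ for $h\in C^1(\Delta)$.
\end{lemma}

Taking $F=1$ in \eqref{eq:gen2} and using Lemmas~\ref{lem:diff}(a) and~\ref{lem:kappa}, we find
\begin{equation}\label{eq:muH}
\mu(H_l)\asymp\int B_l\psi\,dx\asymp\omega(l).
\end{equation}
In particular, $\mu$ has bounded total mass.

\subsubsection{Stein factors}

The solution of the Stein equation for the frozen chain and the indicator $1_m$ of a state $m$ is built from the functions $P_\theta^j1_m$. We use them only for $j$ somewhat smaller than $N$. Lemma~\ref{lem:gen} and the following lemma are proved in Appendix~\ref{app:gen}.

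\begin{lemma}\label{lem:stein}
Let $m\in S_N$, $\theta=\beta(m/N)$ and $u_j=P_\theta^j1_m$. Uniformly in $m$ and $0\le j\le N/(\log N)^4$:
\begin{enumerate}
\item[(a)] $u_j=\sum_{1\le|l|\le n_j}c_j(l)H_l+N^{-\infty}$, where $c_j(l)\ge0$ and $n_j=\min\{N,CN/(j+1)\}$;
\item[(b)] $\mu(u_j)\le C\mu(m)$;
\item[(c)] $\mu(|(P-P_\theta)u_j|)\lesssim\mu(m)/\sqrt{N(j+1)}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:diff} with $y=k/N$ and with $\tau_0/2$ in place of $\tau_0$. For $t\ge\tau_0N/2$ define measures on $S_N$ by
\[
\mu_t=G_{t/N}\,\mu,\qquad\nu_t=P^t(k,\cdot)-\mu_t,\qquad r_t=\mu_tP-\mu_{t+1},
\]
so that $\nu_{t+1}=\nu_tP+r_t$. Write $\|\nu\|_\mu=\max_m|\nu(m)|/\mu(m)$. Our main task is to prove that
\begin{equation}\label{eq:goal}
\|\nu_t\|_\mu\lesssim1/N,\qquad t\ge\tau_0N.
\end{equation}

We first estimate $\mu_t$ and $r_t$ on samples. Let $l\in S_n$ and $\tau=t/N$. By Lemma~\ref{lem:kappa} and Cauchy's estimates in $a$, the first two derivatives of $x\mapsto\kappa_{\beta(x)}(l;n/N)$ are $O(n/N)$. In \eqref{eq:gen2} with $F=G_\tau$, replace $G_\tau$ by $g_\tau$, expand this function about $l/n$, and use Lemma~\ref{lem:diff}(c). The result is
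\begin{equation}\label{eq:mut}
\mu_t(H_l)=\pi_\tau(B_l)\,\kappa_{\beta(l/n)}(l;n/N)+\tO(1/N)\,\omega(l).
\end{equation}
Next, $G_{\tau+1/N}-G_\tau=\partial_\tau G_\tau/N+\tO(N^{-2})$ and $\kappa=1+O(n/N)$. Lemma~\ref{lem:gen} therefore gives
\[
r_t(H_l)=\frac1N\int\bigl(G_\tau LB_l-B_l\,\partial_\tau G_\tau\bigr)\psi\,dx+\tO(n/N^2)\,\omega(l).
\]
Replacing $G_\tau$ by $g_\tau$ costs another $\tO(n/N^2)\omega(l)$, and turns the integral into $\pi_\tau(LB_l)-\partial_\tau\pi_\tau(B_l)=0$. By \eqref{eq:muH},
\begin{equation}\label{eq:res}
r_t(H_l)\lesssim\frac n{N^2}\,\mu(H_l).
\end{equation}

Now fix $m\in S_N$, and let $\theta$ and $u_j$ be as in Lemma~\ref{lem:stein}. Let $T=\lfloor N/(\log N)^A\rfloor$, with a constant $A\ge4$ to be chosen. For $t\ge\tau_0N/2+T$, telescoping $\nu_{t-j}(u_j)$ gives
\begin{equation}\label{eq:tele}
\nu_t(m)=\sum_{j<T}r_{t-j-1}(u_j)+\sum_{j<T}\nu_{t-j-1}\bigl((P-P_\theta)u_j\bigr)+\nu_{t-T}(u_T).
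\end{equation}
Negligible terms are harmless, because $\mu(m)\ge cN^{-C}$.

By \eqref{eq:res} and Lemma~\ref{lem:stein}(a),(b), the first sum is $\lesssim\sum_{j<T}n_jN^{-2}\mu(m)\lesssim\mu(m)/N$.

By Lemma~\ref{lem:stein}(c), the second sum is at most
\[
C(\log N)^C\sqrt{T/N}\;\mu(m)\sup_{t'\ge t-T}\|\nu_{t'}\|_\mu
\]
in absolute value, where $C$ does not depend on $A$. Choose $A$ so that $C(\log N)^C\sqrt{T/N}\le1/2$.

The last term of \eqref{eq:tele} involves only samples of size $n\le n_T\lesssim1$. Comparing sampling with and without replacement gives $|H_l-B_l|\le n^2/N$, and $\|B_l\|_{C^4}\le Cn^4$. Lemma~\ref{lem:smooth} and \eqref{eq:mut} now show that $\nu_{t-T}(H_l)\lesssim1/N$. Since $\mu(H_l)\ge cn^{-C}$, this is $\lesssim\mu(H_l)/N$. Hence $\nu_{t-T}(u_T)\lesssim\mu(m)/N$ by Lemma~\ref{lem:stein}(a),(b).

With $W(t)=\sup_{t'\ge t}\|\nu_{t'}\|_\mu$, we have shown that
\[
W(t+T)\le\tO(1/N)+\tfrac12W(t),\qquad t\ge\tau_0N/2.
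\]
Trivially $W(t)\le N^C$. The inequality can be iterated at least $c(\log N)^4$ times between $\tau_0N/2$ and $\tau_0N$, and \eqref{eq:goal} follows.

By \eqref{eq:goal} and \eqref{eq:muH}, $\E_kH_l(X(t))=\mu_t(H_l)+\tO(1/N)\omega(l)$. The main term in \eqref{eq:mut} is $\asymp\omega(l)$, so this proves \eqref{eq:main}. For large $N$ all entries of $P$ are positive, and the stationary case follows on letting $t\to\infty$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

(i) The first formula is \eqref{eq:goal} together with Lemma~\ref{lem:diff}(a),(b). The second follows from Lemma~\ref{lem:kappa} and Stirling's formula, which give
\begin{equation}\label{eq:wasymp}
m^{1-a}\Gamma(a)w_a(m)=1+O(1/m),\qquad m\ge1.
\end{equation}

(ii) Here $\beta_i(x)-\vartheta_i=O(x_i)$, and $g_\infty$ is proportional to $e^{2U}\prod_i\Gamma(\beta_i)x_i^{\vartheta_i-\beta_i}$, where $0^0=1$. As \eqref{eq:wasymp} holds for complex $a$, its left side has $a$-derivative $O(1/m)$. Thus at $x=l/N$,
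\[
\Gamma(\beta_i)x_i^{\vartheta_i-\beta_i}w_{\beta_i}(l_i)=N^{\beta_i-\vartheta_i}\Gamma(\vartheta_i)w_{\vartheta_i}(l_i)\bigl(1+O(1/N)\bigr).
\]
This is trivially true when $l_i=0$ as well. The product of the powers of $N$ does not depend on $l$, so (ii) follows from (i).

(iii) The theorem gives $2d_n=\sum_l\pi_\tau(B_l)|\kappa_{\beta(l/n)}(l;n/N)-1|+O(\epsilon_N)$. Since $\beta_i(x)\ge\beta_*-Cx_i$, \eqref{eq:DM} shows that $\omega(l)\le C\D_{(\beta_*,\dots,\beta_*)}(B_l)$. Under the latter law $l_i$ is beta-binomial, and the mean of $1/(l_i+1)$ is $\lesssim n^{-\min(1,\beta_*)}$. The upper bounds now follow from Lemma~\ref{lem:kappa}.

For the lower bound we may take $n$ large. Choose $i$ and $x^*$ with $x^*_i=0$ and $\beta_i(x^*)=\beta_*$. Consider the samples with $l_i=0$, $|l/n-x^*|\le C/\log n$, and $l_j\ge n/\log n$ for $j\ne i$. By \eqref{eq:DM} they have total probability at least $cn^{-\beta_*}(\log n)^{-C}$. For each of them the correction is $e^{-\beta_i(l/n)\Lambda(n/N)}(1+O(N^{-1}\log n))\le1-cn/N$.

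(iv) For $\|h\|_{C^1}\le1$, \eqref{eq:goal} and the last assertion of Lemma~\ref{lem:gen} give $P^th(k)=\mu(G_\tau h)+\tO(1/N)=\pi_\tau(h)+\tO(1/N)$. Lipschitz functions follow by approximation. The second claim is Lemma~\ref{lem:smooth}. \qed

\appendix

\section{The correction factors}\label{app:kappa}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
We first extend $\Lambda$, by the standard analysis of a parabolic fixed point. In the coordinate $\zeta=1/\lambda$, the map $\lambda\mapsto1-e^{-\lambda}$ reads $\zeta\mapsto\zeta+\frac12+O(1/|\zeta|)$. For large $r$ it maps $\mathcal P=\{|\arg(\zeta-r)|<3\pi/4\}$ into itself, with each step within $\frac18$ of $\frac12$. Hence $|\lambda_j|\le C/(|\lambda|^{-1}+j)$ if $1/\lambda\in\mathcal P$. The $j$th term of \eqref{eq:Lambda} is holomorphic for $|\lambda_j|<2\pi$, and equals $(\lambda_j-\lambda_{j+1})/12+O(|\lambda_j|^3)$. Summing,
\begin{equation}\label{eq:Lexp}
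\Lambda(\lambda)=\lambda/12+O(|\lambda|^2).
\end{equation}
This covers all small $\lambda\ne0$ with $|\arg\lambda|\le2\pi/3$.

Suppose next that $\Re\lambda\ge0$ and $0<|\lambda|\le6$. Then $1-\lambda_1=e^{-\lambda}\ne1$ lies in the closed unit disc, and $1-\lambda_2,1-\lambda_3,\dots$ are its images under iteration of the Poisson$(1)$ generating function. They lie in the open unit disc and tend to $1$, because a critical branching process dies out. So $1/\lambda_j$ eventually enters $\mathcal P$. By compactness, there is $\delta\in(0,\frac1{10})$ such that $\Lambda$ is holomorphic and satisfies \eqref{eq:Lexp} for $0<|\lambda|<6$ and $|\arg\lambda|<\pi/2+4\delta$. By Cauchy's estimates, $\Lambda'$ and $\Lambda''$ are bounded on
\[
\cO=\{0<|\lambda|<5,\ |\arg\lambda|<\pi/2+2\delta\}.
\]
For real $\lambda$ the terms of \eqref{eq:Lambda} are positive, so $\Lambda(\alpha)\asymp\alpha$ on $(0,1]$.

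We use the transfer theorem of \cite{FO90}: if $f$ is holomorphic and $|f(z)|\le M|1-z|^{-r}$ on $\{|z|<\frac65,\ z\ne1,\ |\arg(1-z)|<\pi/2+\delta\}$, then $|[z^m]f|\le CM(m+1)^{r-1}$, with $C$ locally uniform in $r\in\R$. On this domain $\alpha(1-z)\in\cO$. Apply the theorem to $(1-z)^{-a}(e^{-a\Lambda(\alpha(1-z))}-1)$, which is $O(|\alpha||1-z|^{1-\Re a})$, and to its first two $\alpha$-derivatives. Since $|v_a(m)|\asymp(m+1)^{\Re a-1}$, this gives the upper bounds.

Let $\Omega_a(\lambda)=\lambda^{-a}e^{-a\Lambda(\lambda)}$. By \eqref{eq:Lambda}, $\Omega_a(\lambda)=e^{-a\lambda/2}\Omega_a(1-e^{-\lambda})$. Therefore
\begin{equation}\label{eq:Omega}
\Omega_a(1-z)=\sum_{k\ge0}w_a(k)z^k,\qquad\Omega_a(\lambda)=\sum_{k\ge0}w_a(k)e^{-\lambda(k+a/2)},
\end{equation}
for $|z|<1$ and for $\lambda\in\cO$ with $\Re\lambda>0$, respectively. Now let $a$ be real. Iterating from $\lambda_0=1-z$ gives $\Omega_a(1-z)=\Omega_a(\lambda_j)e^{-a(\lambda_0+\dots+\lambda_{j-1})/2}$. The exponential is a probability generating function in $z$, and $\Omega_a(\lambda_j)\sim(j/2)^a$ locally uniformly in $|z|<1$. Thus $w_a\ge0$. With $p_m(y)=e^{-y}y^m/m!$, the second identity in \eqref{eq:Omega} gives
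\[
v_a(m)\kappa_a(m;\alpha)=\alpha^a\sum_kw_a(k)\,p_m\bigl(\alpha(k+a/2)\bigr)>0.
\]
Since $\kappa$ is continuous and tends to $1$ as $\alpha/(m+1)\to0$, it is bounded below.
\end{proof}

The next lemma says that $\mu_\theta$ is very nearly stationary for the frozen chain.

\begin{lemma}\label{lem:saddle}
Let $\theta\in\Theta$, $(\log N)^2\le n\le N$, $l\in S_n$ and $\alpha_n=(n+s-1)/(N+s-1)$. Then $\mu_\theta(H_l)$ and $\mu_\theta(B_l(q_\theta))$ both equal
\[
\D_\theta(B_l)\bigl(\kappa_\theta(l;\alpha_n)+O(n/N^2)\bigr).
\]
For $\mu_\theta(B_l(q_\theta))$ this also holds when $n=N+1$.
\end{lemma}

\begin{proof}
Put $p=n+s$, $v=\prod_iv_{\theta_i}(l_i)$, $\kappa(\lambda)=\kappa_\theta(l;\lambda)$ and
\[
\Phi(\lambda)=\prod_i(-1)^{l_i}\Omega_{\theta_i}^{(l_i)}(\lambda)/l_i!,\qquad\lambda\in\cO.
\]
By \eqref{eq:kappa}, $\Phi(\lambda)=v\lambda^{-p}\kappa(\lambda)$ wherever $\kappa$ is defined. We claim that for $1/N\le\alpha\le1.1$, $\Re\lambda\ge\alpha$ and $|\lambda|\le3.5$,
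\begin{equation}\label{eq:Phi}
\bigl|\Phi(\lambda)-v\lambda^{-p}\bigl(\kappa(\alpha)+\kappa'(\alpha)(\lambda-\alpha)\bigr)\bigr|\le Cv|\lambda|^{-p}|\lambda-\alpha|^2+N^{-\infty}\alpha^{-p}.
\end{equation}
If $|\lambda-\alpha|\le\delta\alpha/2$, this is Taylor's theorem. Otherwise $|\lambda|^2\ge(1+\delta^2/4)\alpha^2$, so the subtracted term is $N^{-\infty}\alpha^{-p}$. Also, the distance from $\lambda$ to the complement of $\cO$ is at least $\min\{|\lambda|,\ \Re\lambda/\cos2\delta,\ 1.5\}$. Hence, for a fixed $\delta'>0$, the disc of radius $(1+\delta')\alpha$ about $\lambda$ lies in $\cO$ at distance at least $c\alpha$ from $0$. Cauchy's estimate gives $|\Phi(\lambda)|\le C\alpha^{-p}(1+\delta')^{-n}$, which proves \eqref{eq:Phi}.

The first identity in \eqref{eq:Omega} gives
\[
v_s(N)\binom Nn\mu_\theta(H_l)=[z^{N-n}]\,\Phi(1-z).
\]
The case $n=N$ is the definition of $\mu_\theta$, so let $n<N$. Take $\alpha=\alpha_n$ and $\rho=1-\alpha$, and use Cauchy's formula on $z=\rho e^{iu}$, $|u|\le\pi$, with $\lambda=1-z$. The constant term in \eqref{eq:Phi} contributes $v\kappa(\alpha)v_p(N-n)$. The linear term contributes zero, because $v_{p-1}(N-n)=\alpha v_p(N-n)$. On the contour, $|\lambda|^2\ge\alpha^2+c\rho u^2$ and $|\lambda-\alpha|^2\le\rho u^2$, so
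\[
\rho^{-(N-n)}\int_{-\pi}^\pi|\lambda|^{-p}|\lambda-\alpha|^2du\le C\rho^{-(N-n)}\rho^{-1/2}\alpha^{3-p}p^{-3/2}.
\]
By Stirling's formula, $v_p(N-n)\asymp\rho^{-(N-n)}(\rho p)^{-1/2}\alpha^{1-p}$. The relative error is thus $O(\alpha^2/p)=O(n/N^2)$. Since $v_p(N-n)=\binom Nnv_s(N)/v_s(n)$, the first claim follows from \eqref{eq:DM}.

The second identity in \eqref{eq:Omega} and Fourier inversion give
\[
v_s(N)\frac{R^n}{n!}\,\mu_\theta(B_l(q_\theta))=\frac1{2\pi}\int_{-\pi}^\pi e^{R\lambda}\Phi(\lambda)\,du,\qquad\lambda=\alpha+iu.
\]
This time take $\alpha=(p-1)/R=\alpha_n+O(n/N^2)$. The integrals of the constant and linear terms in \eqref{eq:Phi} can be extended to $u\in\R$ with negligible relative error. They then equal $v\kappa(\alpha)R^{p-1}/\Gamma(p)$ and zero. The remainder is at most $Cve^{R\alpha}\alpha^{3-p}p^{-3/2}$, while $R^{p-1}/\Gamma(p)\asymp e^{R\alpha}\alpha^{1-p}p^{-1/2}$. Therefore
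\[
\mu_\theta(B_l(q_\theta))=\frac{R^{s-1}N!}{\Gamma(N+s)}\,\D_\theta(B_l)\bigl(\kappa(\alpha)+O(n/N^2)\bigr).
\]
As $R=N+s/2$, Stirling's series shows that the first factor is $1+O(N^{-2})$.
\end{proof}

We also need a cruder comparison for general functions. Let $f^*(x)$ be the supremum of $|f|$ over the points of $\Delta$ within distance $C/N$ of $x$. This constant may increase from one occurrence to the next.

\begin{lemma}\label{lem:quad}
Let $\theta\in\Theta$. Then $\mu_\theta(|f|)\le C\D_\theta(f^*)$ for bounded $f$, and for $f\in C^1(\Delta)$,
\[
|\mu_\theta(f)-\D_\theta(f)|\le\frac CN\,\D_\theta\bigl((|f|+|\nabla f|)^*\bigr).
\]
\end{lemma}

\begin{proof}
The transfer theorem, applied to $(1-z)^{-a-1}(e^{-a\Lambda(1-z)}-1)$, gives $\sum_{j\le k}w_a(j)=k^a/\Gamma(a+1)+O((k+1)^{a-1})$. This sum therefore equals $y_k^a/\Gamma(a+1)$ for an increasing sequence $y_k=k+O(1)$. Put $y_{-1}=0$. The map sending $(y_{k-1},y_k]$ to $k$ transports $y^{a-1}dy/\Gamma(a)$ to $w_a$, and moves each point a bounded distance.

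By a fixed partition of unity and symmetry, we may assume that $f$ is supported in $\{x_K\ge1/(2K)\}$. There
\[
\frac{w_{\theta_K}(k_K)}{v_s(N)}=\frac{\Gamma(s)}{\Gamma(\theta_K)}N^{\theta_K-s}x_K^{\theta_K-1}\bigl(1+O(1/N)\bigr).
\]
In the coordinates $y_i=Nx_i$, $i<K$, the main term on the right is the density of $\D_\theta$ with respect to $\prod_{i<K}y_i^{\theta_i-1}dy_i/\Gamma(\theta_i)$. Applying the transport map in each of these coordinates proves both claims.
\end{proof}

\section{The diffusion}\label{app:diff}

We use two published facts about $Q_\tau$, both valid under \eqref{eq:ass}.
\begin{enumerate}
\item[(E)] The closure of $L$ generates a Feller semigroup, which preserves $C^4(\Delta)$ and satisfies $\|Q_\tau h\|_{C^4}\le Ce^{C\tau}\|h\|_{C^4}$ \citep{E76}.
\item[(S)] For $\tau>0$, $Q_\tau$ maps $C(\Delta)$ into $C^\infty(\Delta)$; see \citet[Theorem~1.1]{EM16}, and also \cite{Pop17}. By the closed graph theorem, it maps $C(\Delta)$ boundedly into each $C^r(\Delta)$.
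\end{enumerate}
The upper bound on $g_\tau$ is also contained in \cite{EM16}, and large sample asymptotics at interior points were obtained by \cite{FH22}. We obtain the finer boundary estimates from a recursion for sampling probabilities, of the kind used by \cite{GT94}.

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
In Steps 1--4, $n$ is arbitrary and the symbols $\lesssim$ and $\tO$ hide powers of $\log(n+1)$. Since $\tau_0$ is arbitrary, it suffices to prove the lemma for $\tau\ge4\tau_0$. Write $x^l=\prod_ix_i^{l_i}$, $\bar x=l/n$ and $\rho_n=n(n-1+s)/2$. Sums over $i$ omit the indices with $l_i=0$. Computing $Lx^l$ gives
\begin{equation}\label{eq:rec}
(1+\rho_n^{-1}\partial_\tau)\,\pi_\tau(x^l)=\sum_i\bar x_i\,\frac{\pi_\tau\bigl((l_i-1+\beta_i(x))\,x^{l-e_i}\bigr)}{n-1+s}.
\end{equation}
Put $\sigma_n=\tau_0n^{-3/2}/3$, so that $\sum_n\sigma_n<\tau_0$. An equation $(1+\rho_n^{-1}\partial_\tau)f=f_1$ implies
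\begin{equation}\label{eq:ode}
f(\tau)=e^{-\rho_n\sigma_n}f(\tau-\sigma_n)+\int_0^{\sigma_n}\rho_ne^{-\rho_nu}f_1(\tau-u)\,du.
\end{equation}

\emph{Step 1: a crude lower bound.} Let $(a)_m$ be the rising factorial. By \eqref{eq:rec}, \eqref{eq:ode} and induction on $n$,
\[
\pi_\tau(x^l)\ge\prod_{m\le n}(1-e^{-\rho_m\sigma_m})\,\frac{\prod_i(\theta_0)_{l_i}}{(s)_n},\qquad\tau\ge\sigma_1+\dots+\sigma_n.
\]
The infinite product is positive, so $\pi_\tau(B_l)\ge cn^{-C}$ for $\tau\ge\tau_0$. By \eqref{eq:ball} with $r=\log n$, the posterior law $\Pi_l(dx)=B_l(x)\pi_\tau(dx)/\pi_\tau(B_l)$ then satisfies
\begin{equation}\label{eq:post}
\Pi_l\bigl((x_i-\bar x_i)^2\bigr)\lesssim(l_i+1)/n^2.
\end{equation}

\emph{Step 2: two-sided bounds.} Let $\gamma(l)=\gamma_\tau(l)=\pi_\tau(B_l)/\omega(l)$ and $\gamma(0)=1$. Fix $l\in S_n$ with $n\ge2$, and put
\[
\theta=\beta(\bar x),\qquad\gamma_i=\frac{\pi_\tau(x^{l-e_i})}{\D_\theta(x^{l-e_i})},\qquad\eta_i=\Pi_{l-e_i}(\beta_i)-\theta_i.
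\]
Dividing \eqref{eq:rec} by $\D_\theta(x^l)=\prod_i(\theta_i)_{l_i}/(s)_n$ gives
\begin{equation}\label{eq:rec2}
(1+\rho_n^{-1}\partial_\tau)\gamma(l)=\sum_i\bar x_i\gamma_i\Bigl(1+\frac{\eta_i}{l_i-1+\theta_i}\Bigr).
\end{equation}
The definition of $\gamma(l-e_i)$ differs from that of $\gamma_i$ only in that $\theta$ is replaced by
\[
\beta\Bigl(\frac{l-e_i}{n-1}\Bigr)=\theta+\frac{\nabla\beta(\bar x)[\bar x-e_i]}{n-1}+O(n^{-2}).
\]
Let $J(l)$ be the gradient of $\sum_h\log(\theta_h)_{l_h}$ in $\theta$. Then $J(l)=O(\log n)$ and $J(l)-J(l-e_i)=O(1/l_i)$, and the Hessian is bounded on $\Theta$. It follows that
\begin{equation}\label{eq:xi}
\gamma_i=\gamma(l-e_i)\Bigl(1+\xi_i+\tO\Bigl(\frac1{nl_i}\Bigr)\Bigr),\qquad\xi_i=\frac{J(l)\cdot\nabla\beta(\bar x)[\bar x-e_i]}{n-1}.
\end{equation}
Note that $\xi_i\lesssim1/n$ and $\sum_i\bar x_i\xi_i=0$. By \eqref{eq:post}, $\eta_i\lesssim n^{-1/2}$. So the right side of \eqref{eq:rec2} is a positive combination of the $\gamma(l-e_i)$ with total weight $1+\tO(n^{-3/2})$.

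Let $\gamma_n^+$ and $\gamma_n^-$ be the supremum and infimum of $\gamma_\tau(l)$ over $y\in\Delta$, $l\in S_n$ and $\tau\ge\tau_0+\sigma_1+\dots+\sigma_n$. Both lie between $cn^{-C}$ and $Cn^C$. By \eqref{eq:ode},
\[
\gamma_n^+\le(1+\tO(n^{-3/2}))\gamma_{n-1}^++Cn^Ce^{-c\sqrt n},\qquad\gamma_n^-\ge(1-\tO(n^{-3/2}))\gamma_{n-1}^-.
\]
Starting from a large fixed $n$, we conclude that $\gamma_\tau(l)\asymp1$ for all $l$ and all $\tau\ge2\tau_0$.

As $n\to\infty$, the law of large numbers and Stirling's formula give the weak limits
\begin{equation}\label{eq:weak}
\sum_{l\in S_n}\pi_\tau(B_l)\delta_{l/n}\to\pi_\tau,\qquad\sum_{l\in S_n}\omega(l)\delta_{l/n}\to\psi\,dx.
\end{equation}
In the second, no mass accumulates on the boundary, by \eqref{eq:DM}.

For continuous $h$ we have $\partial_\tau^j\pi_\tau(h)=(L^jQ_{\tau_0}Q_{\tau-\tau_0}h)(y)$. So (S) gives
\begin{equation}\label{eq:time}
|\partial_\tau^j\pi_\tau(h)|\le C\sup_y|\pi_{\tau-\tau_0}(h)|,\qquad j\le2.
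\end{equation}
In particular $\partial_\tau\gamma_\tau(l)=O(1)$ for $\tau\ge3\tau_0$, which we assume in the next two steps.

\emph{Step 3: an expansion of the density.} Let $d(0)=1$ and $d(l)=\gamma(l)-\sum_i\bar x_i\gamma(l-e_i)$. Suppose that, with $\zeta_n=1$ or $\zeta_n=n^{-1/2}$,
\begin{equation}\label{eq:hyp}
\Pi_l(x_i)-\frac{l_i+\beta_i(l/n)}{n+s}\lesssim\zeta_n\frac{\sqrt{l_i+1}}n\qquad\text{for all }n,\ l\in S_n\text{ and }i.
\end{equation}
We claim that then
\begin{equation}\label{eq:d}
d(l)\lesssim\zeta_nn^{-3/2}.
\end{equation}
Indeed, Taylor expansion of $\beta_i$, with \eqref{eq:post} and \eqref{eq:hyp}, gives $\eta_i\lesssim\zeta_nn^{-1/2}$. Also
\[
\frac{\gamma(l)}{\gamma_i}=\Pi_{l-e_i}(x_i)\,\frac{n-1+s}{l_i-1+\theta_i}=1+\tO(\zeta_n/\sqrt{l_i}),
\]
so $\gamma(l-e_i)-\gamma(l)\lesssim\zeta_n/\sqrt{l_i}$ by \eqref{eq:xi}. Now \eqref{eq:rec2}, \eqref{eq:xi} and $\sum_i\bar x_i\xi_i=0$ yield
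\[
d(l)=\sum_i\bar x_i\xi_i\bigl(\gamma(l-e_i)-\gamma(l)\bigr)+\tO(\zeta_nn^{-3/2}),
\]
which proves \eqref{eq:d}.

By \eqref{eq:post}, hypothesis \eqref{eq:hyp} holds with $\zeta_n=1$. Since $\sum_{j\in S_m}B_j=1$, the series
\[
g_\tau=\sum_{m\ge0}\sum_{j\in S_m}d(j)B_j
\]
converges uniformly. Iterating the definition of $d$ expresses $\gamma(l)$ as the sum, over $m\le n$, of the mean of $d$ at a random $m$-subsample of $l$. For fixed $m$ and $n\to\infty$, that subsample is uniformly close in law to a multinomial one. By dominated convergence, $\max_{l\in S_n}|\gamma(l)-g_\tau(l/n)|\to0$. With \eqref{eq:weak}, this proves (a).

\emph{Step 4: improving the estimate.} The Hellinger bound for product measures gives
\[
\sum_{j\in S_m}|B_j(x)-B_j(\bar x)|\le2\min\{1,\sqrt{m/n}\,\log n\},\qquad x\in\cB_l(\log n).
\]
Summing against $\tO(m^{-3/2})$ shows that $g_\tau(x)-g_\tau(\bar x)\lesssim n^{-1/2}$ on $\cB_l(\log n)$.

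With $\theta=\beta(\bar x)$, the density of $\Pi_l$ with respect to $\D_{\theta+l}$ is proportional to
\[
\frac{g_\tau(x)\psi(x)}{g_\tau(\bar x)\psi_\theta(x)}.
\]
For fixed $r$, this ratio is $1+\tO(n^{-1/2})$ on $\cB_l(\log n)\cap\{\min_ix_i\ge n^{-r}\}$. Both laws have density at most $Cn^CB_l(x)\prod_ix_i^{\theta_0-1}$. So for $r$ large enough, both give mass $O(n^{-2})$ to the complement of this set. Under $\D_{\theta+l}$, the variable $x_i$ has mean $(l_i+\theta_i)/(n+s)$ and standard deviation $O(\sqrt{l_i+1}/n)$. Hence \eqref{eq:hyp} holds with $\zeta_n=n^{-1/2}$. Together with \eqref{eq:post} this proves (c), and \eqref{eq:d} becomes $d(l)\lesssim n^{-2}$.

\emph{Step 5: truncation.} The number $d(l)$ is the $\pi_\tau$-integral of a polynomial that does not depend on $y$ or $\tau$. By \eqref{eq:time}, its first two $\tau$-derivatives obey the same bound when $\tau\ge4\tau_0$. Let $G_\tau=\sum_{|l|\le N}d(l)B_l$. For $\sum_ih_i=0$,
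\[
\nabla^2B_l[h,h]=B_l\Bigl(\bigl(\textstyle\sum_il_ih_i/x_i\bigr)^2-\sum_il_ih_i^2/x_i^2\Bigr).
\]
The multinomial moments then give $\sum_{l\in S_n}|\nabla^2B_l[h,h]|\le2n\sum_ih_i^2/x_i$. Also $\sum_{l\in S_n}|\nabla B_l|\le Cn$. Summing over $n\le N$, and summing the tail of the series over $n>N$, proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
By Lemma~\ref{lem:diff}(a), $Q_1$ satisfies Doeblin's condition. So there is a unique stationary law $\pi$, and $\|Q_\tau h-\pi(h)\|_\infty\le Ce^{-c\tau}\|h\|_\infty$. Each coefficient $d(l)$ therefore converges as $\tau\to\infty$, and $g_\tau$ converges uniformly. By (E) and (S),
\[
\|Q_\tau h-\pi(h)\|_{C^4}\le Ce^{-c\tau}\|h\|_{C^4},\qquad\tau\ge0.
\]
The rest is the usual telescoping argument, as in \cite{EN77}. An increment of $X/N$ has mean $b/N+O(N^{-2})$, second moments $x_i(\delta_{ij}-x_j)/N+O(N^{-2})$, and third and fourth moments $O(N^{-2})$. Hence $Pf$ and $Q_{1/N}f$ both equal $f+Lf/N+O(\|f\|_{C^4}/N^2)$. Apply this to $f=Q_{j/N}h-\pi(h)$ and sum over $j<t$.
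\end{proof}

\section{Generator expansion and Stein factors}\label{app:gen}

Fix $1\le n\le N$ and $l\in S_n$. Put $\alpha=n/N$, $\cB=\cB_l(\log N)$ and $\cB'=\cB_l(2\log N)$, and define the envelope
\[
V(x)=\sqrt n\prod_i(1+nx_i)^{-1/2}\,1_{\cB}(x)+e^{-(\log N)^2/2}.
\]
Note that $V^*$ is negligible off $\cB'$.

\begin{lemma}\label{lem:env}
Let $\theta\in\Theta$. Then $H_l$ is negligible off $\cB$, and
\begin{gather}
\mu_\theta(V^*)+\D_\theta(V^*)\lesssim\D_\theta(B_l),\label{eq:env1}\\
B_l+n^{-1}\bigl(|\nabla B_l|+|L_\theta B_l|\bigr)+n^{-2}\bigl(|\nabla^2B_l|+|\nabla L_\theta B_l|\bigr)\le CV.\label{eq:env2}
\end{gather}
There is a constant $\alpha_*>0$ such that, if $\alpha\le\alpha_*$,
\begin{equation}\label{eq:env3}
H_l=B_l+O(\alpha)V,\qquad(P_\theta-I)H_l=N^{-1}L_\theta B_l+O(\alpha^2)V^*.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quad}, for \eqref{eq:env1} it suffices to bound $\D_\theta(V^*)$. This is trivial if $n\le C(\log N)^2$. Otherwise we may suppose that $l_K\ge n/K$, and then $x_K\asymp1$ on $\cB'$. For $i<K$, \eqref{eq:ball} shows that the integral of $(1+nx_i)^{-1/2}x_i^{\theta_i-1}$ over the range of $x_i$ in $\cB'$ is $\lesssim n^{-\theta_i}(l_i+1)^{\theta_i-1}$. Comparing the product with \eqref{eq:DM} gives \eqref{eq:env1}.

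We have $B_l(k/N)=\sum_{k'}B_{k'}(k/N)H_l(k')\ge B_k(k/N)H_l(k)\ge(N+1)^{-K}H_l(k)$. Derivatives of $B_l$ of order at most three are combinations, with coefficients $O(n^3)$, of the $B_j$ with $|l-j|\le3$. By \eqref{eq:ball}, all the remaining claims therefore hold off $\cB$.

To prove them on $\cB$, recall that $p_m(y)=e^{-y}y^m/m!$. Extend $B_l$ off the simplex as $\widetilde B(x)=\prod_ip_{l_i}(nx_i)/p_n(n)$, where $p_n(n)\asymp n^{-1/2}$. With $z=e^{iu}-1$ we have $\Re z=-|z|^2/2$, so
\[
p_m^{(r)}(y)=\frac1{2\pi}\int_{-\pi}^\pi z^re^{yz}e^{-imu}du=O\bigl((1+y)^{-(r+1)/2}\bigr).
\]
For $x\in\Delta$, $\widetilde B(rx)=r^ne^{-n(r-1)}B_l(x)$. Differentiating twice at $r=1$ shows that the second order part $L_0$ of $L$ satisfies $2L_0B_l=\sum_ix_i\partial_i^2\widetilde B+n\widetilde B$. These facts give \eqref{eq:env2}.

For small $\alpha$, an integer $k\ge0$ and $y=\alpha k$, expanding the logarithm gives
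\[
(1+\alpha z)^k=e^{yz}\bigl(1-\tfrac12\alpha yz^2\bigr)+O\bigl(\alpha^2(y|z|^3+y^2|z|^4)e^{-y|z|^2/4}\bigr).
\]
By Fourier inversion, the binomial probabilities satisfy
\[
\mathrm{Bin}(k,\alpha)\{m\}=p_m(y)-\tfrac12\alpha yp_m''(y)+O\bigl(\alpha^2(1+y)^{-1/2}\bigr).
\]
Now $H_l(k)=\prod_i\mathrm{Bin}(k_i,\alpha)\{l_i\}/\mathrm{Bin}(N,\alpha)\{n\}$, and the denominator is $p_n(n)(1+\alpha/2+O(\alpha^2))$. Hence $H_l=B_l-L_0B_l/N+O(\alpha^2)V$. By Taylor's theorem and \eqref{eq:env2},
\[
B_l(q_\theta)=B_l+\frac{(\theta-sx)\cdot\nabla B_l}{2N}+O(\alpha^2)V^*.
\]
The last two estimates prove \eqref{eq:env3}.
\end{proof}

We next prove Lemma~\ref{lem:gen} for the frozen chain.

\begin{lemma}\label{lem:frozen}
If $\theta\in\Theta$ and $\|F\|_\Delta\le1$, then
\begin{align}
\mu_\theta\bigl(F\,(P_\theta-I)H_l\bigr)&=N^{-1}\D_\theta(FL_\theta B_l)+\tO(n/N^2)\,\D_\theta(B_l),\label{eq:fr1}\\
\mu_\theta(FH_l)&=\kappa_\theta(l;\alpha)\,\D_\theta(FB_l)+\tO(1/N)\,\D_\theta(B_l).\label{eq:fr2}
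\end{align}
\end{lemma}

\begin{proof}
Write $D=\D_\theta(B_l)$ and $\hat x=(l+\theta)/(n+s)$, so that $\D_\theta(x_iB_l)=\hat x_iD$.

First let $n\ge(\log N)^2$ and $F=x_i$. With $r=(l_i+1)/(n+1)$ we have $rB_{l+e_i}=x_iB_l$ and
\[
k_iH_l=(N-n)\,rH_{l+e_i}+l_iH_l,\qquad k_iB_l(q_\theta)=R\,rB_{l+e_i}(q_\theta)-\tfrac12\theta_iB_l(q_\theta),
\]
where the term containing $H_{l+e_i}$ is absent if $n=N$. Put $\kappa=\kappa_\theta(l;\alpha_n)$ and $\kappa^+=\kappa_\theta(l+e_i;\alpha_{n+1})$. Lemma~\ref{lem:saddle} gives
\begin{align*}
\mu_\theta(x_iH_l)/D&=N^{-1}\bigl((N-n)\hat x_i\kappa^++l_i\kappa\bigr)+O(n/N^2),\\
\mu_\theta(x_iP_\theta H_l)/D&=N^{-1}\bigl(R\hat x_i\kappa^+-\tfrac12\theta_i\kappa\bigr)+O(n/N^2).
\end{align*}
By Lemma~\ref{lem:kappa}, $\kappa^+-\kappa=O(\alpha/(l_i+1)+1/N)$, so $\hat x_i(\kappa^+-\kappa)=O(1/N)$. Since $l_i-n\hat x_i=O(1)$ and $\alpha_n-\alpha=O(1/N)$, the first line gives \eqref{eq:fr2}. The second line minus the first is
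\[
\frac\kappa N\Bigl(\bigl(n+\tfrac s2\bigr)\hat x_i-l_i-\tfrac12\theta_i\Bigr)+O(n/N^2)=\frac{\theta_i-s\hat x_i}{2N}+O(n/N^2).
\]
The operator $L_\theta$ is symmetric in $L^2(\D_\theta)$, so $\D_\theta(x_iL_\theta B_l)=\D_\theta(B_lL_\theta x_i)=\frac12(\theta_i-s\hat x_i)D$. This proves \eqref{eq:fr1}. As $\sum_ix_i=1$, both claims hold for affine $F$.

For general $F$ and $n\ge(\log N)^2$, subtract the first order Taylor polynomial of $F$ at $\hat x$. The remainder is bounded in $C^1$, and in absolute value it is at most
\[
\int_0^1(1-u)\sum_i\frac{(x_i-\hat x_i)^2}{(1-u)\hat x_i+ux_i}\,du\le\sum_i\frac{(x_i-\hat x_i)^2}{\hat x_i}.
\]
By \eqref{eq:ball}, this is $\lesssim1/n$ on $\cB'$. It thus remains to treat $F$ with $\|F\|_{C^1}\le C$ and $F\lesssim1/n$ on $\cB'$. When $n<(\log N)^2$, the original $F$ already has these properties.

If $\alpha>\alpha_*$, then $\mu_\theta(H_l)$ and $\mu_\theta(P_\theta H_l)$ are $O(D)$ by Lemma~\ref{lem:saddle}, and $\D_\theta(|L_\theta B_l|)\lesssim nD$ by Lemma~\ref{lem:env}. All integrands are negligible off $\cB'$. So every term in \eqref{eq:fr1} and \eqref{eq:fr2} is $\tO(D/N)$, as required.

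If $\alpha\le\alpha_*$, then \eqref{eq:env3} and \eqref{eq:env1} give
\[
\mu_\theta(F(P_\theta-I)H_l)=N^{-1}\mu_\theta(FL_\theta B_l)+\tO(\alpha^2/n)D,\qquad\mu_\theta(FH_l)=\mu_\theta(FB_l)+\tO(\alpha/n)D.
\]
Up to negligible terms, $FL_\theta B_l$ and its gradient are $\lesssim nV$, while $FB_l$ and its gradient are $\lesssim V$. By Lemma~\ref{lem:quad}, replacing $\mu_\theta$ by $\D_\theta$ on the right sides costs $\tO(n/N^2)D$ and $\tO(1/N)D$, respectively. Finally, $(\kappa_\theta(l;\alpha)-1)\D_\theta(FB_l)\lesssim\alpha D/n=D/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
We write the general model as a superposition of frozen ones. Use the first $K-1$ coordinates on $\Theta$. Cover $\beta(\Delta)$ by $\tO(1)$ cubes in $\Theta$ of side $1/\log N$, and take a subordinate partition of unity whose members $\chi$ have $C^2$ norm $\tO(1)$. In each cube take the product grid of Chebyshev nodes, with $d=\lceil\log N\rceil$ nodes per axis. The Lagrange basis polynomial $\ell_\theta$ of a node $\theta$ is bounded by a constant on its cube, so its $C^2$ norm there is $\tO(1)$ by Markov's inequality for polynomials. Put $F_\theta(x)=\chi(\beta(x))\ell_\theta(\beta(x))$. This gives $\tO(1)$ functions, with $\|F_\theta\|_\Delta\lesssim1$ and $F_\theta(x)=0$ unless $|\beta(x)-\theta|\le C/\log N$.

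Suppose that $\Xi$ is holomorphic and bounded by $M$ on a fixed small complex neighbourhood of $\Theta$ in the hyperplane $\sum_i\theta_i=s$. On each cube, $\Xi$ is within $M(C/\log N)^d$ of a Taylor polynomial of degree $d-1$, and interpolation reproduces that polynomial. Hence
\begin{equation}\label{eq:super}
\Xi(\beta(x))=\sum_\theta F_\theta(x)\,\Xi(\theta)+M\,N^{-\infty}.
\end{equation}
We apply this pointwise to the functions of $\theta$ given by $\mu_\theta(k)$ and $\mu_\theta(k)B_l(q_\theta(k))$. For these $M\le N^C$, since $|B_l(q_\theta)|\le(\sum_i|q_{\theta,i}|)^n\le C$. We also apply it to $\psi_\theta(x)$, $\psi_\theta(x)L_\theta B_l(x)$ and $\psi_\theta(x)\kappa_\theta(l;\alpha)$. For these $M\le N^C\prod_ix_i^{\theta_0/2-1}$, which is integrable. All the resulting errors are negligible.

Now apply Lemma~\ref{lem:frozen} to $FF_\theta$ for each node $\theta$. If $F_\theta$ vanishes on $\cB'$, then the left sides and the main terms of \eqref{eq:fr1} and \eqref{eq:fr2} are negligible. Otherwise $|\theta-\beta(l/n)|\le C/\log N+C(\log N)/\sqrt n$. By \eqref{eq:DM}, treating $n\ge(\log N)^4$ and $n<(\log N)^4$ separately, this implies $\D_\theta(B_l)\lesssim\omega(l)$. Summing over the nodes with \eqref{eq:super} proves \eqref{eq:gen2}. It also proves \eqref{eq:gen1} with $P(k,\cdot)$ replaced by $P_{\beta(k/N)}(k,\cdot)$.

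In the same way, \eqref{eq:env1} gives $\mu(V^*)+\int V\psi\,dx\lesssim\omega(l)$. By \eqref{eq:frozen} and \eqref{eq:env2}, restoring $P$ costs $O(n/N^2)\mu(V^*)$, which completes the proof of \eqref{eq:gen1}. The bound on $\int|LB_l|\psi\,dx$ follows from \eqref{eq:env2}. For the last assertion, apply Lemma~\ref{lem:quad} to $hF_\theta$ and sum over the nodes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
(a) In the frozen chain, each child picks a uniform parent. With probability $N/R$ it copies the type of that parent, and otherwise it mutates to a type drawn from $\theta/s$. Trace the $N$ individuals of generation $j$ back to generation $0$, as in \cite{K82}, stopping each line at a mutation. Let $A_j$ be the number of ancestors reached.

Start from state $k$, with the types placed in uniformly random order. Given the genealogy and the mutations, the ancestors have type counts $l\in S_{A_j}$ with probability $H_l(k)$. Given also $l$, their types are uniformly arranged, whatever $k$ is. Hence
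\[
u_j=\sum_{|l|\le N}c_j(l)H_l,\qquad0\le c_j(l)\le\Pr(A_j=|l|).
\]
The term $H_0=1$ can be rewritten as $\sum_iH_{e_i}$. It remains to show that $\Pr(A_j>n_j)$ is negligible.

Let $r\ge4$ be a power of two, and suppose that there are more than $r$ lines. If the first $r/2$ of them choose fewer than $r/4$ distinct parents, at least $r/4$ lines are lost. Otherwise each of the next $r/4$ lines independently chooses one of those parents with probability at least $r/(4N)$. So the loss in each such generation stochastically dominates $\mathrm{Bin}(r/4,r/(4N))$, conditionally on the earlier steps. The probability that the number of lines stays in $(r,2r]$ for $\lceil64N/r\rceil$ steps is thus at most
\[
\Pr\bigl(\mathrm{Bin}(16N,r/(4N))<r\bigr)\le e^{-cr}.
\]
Summing over $r,2r,4r,\dots$ gives $\Pr(A_j>r)\le Ce^{-cr}$ for $j\ge CN/r$. Since $N/(j+1)\ge\frac12(\log N)^4$, this proves (a).

(b) Lemma~\ref{lem:frozen} with $F=1$ gives $\mu_\theta(H_l)\asymp\D_\theta(B_l)$ and $\mu_\theta((P_\theta-I)H_l)\lesssim|l|N^{-2}\mu_\theta(H_l)$. By (a),
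\[
\mu_\theta(u_{j+1})-\mu_\theta(u_j)\lesssim\frac{\mu_\theta(u_j)}{N(j+1)}+N^{-\infty}.
\]
As $\mu_\theta(u_0)=\mu(m)\ge cN^{-C}$, we get $\mu_\theta(u_j)\le2\mu(m)$.

Over at most $j+1$ steps, each taken according to $P$ or $P_\theta$, a coordinate of the chain changes by a drift $O(j+1)$ plus a martingale with at most $N(j+1)$ increments bounded by one. By Azuma's inequality, $u_j$, $Pu_j$ and $P_\theta u_j$ are negligible outside
\[
\mathcal N=\{k\in S_N:|k-m|\le\eta N\},\qquad\eta=\sqrt{(j+1)/N}\,\log N.
\]
Since $\eta\le C/\log N$, \eqref{eq:DM} gives $\mu\le C\mu_\theta$ on $\mathcal N$. This proves (b).

(c) On $\mathcal N$, \eqref{eq:frozen} and \eqref{eq:env2} give $|(P-P_\theta)H_l|\le C\eta\,|l|N^{-1}V^*$. By (a) and \eqref{eq:env1},
\[
\mu\bigl(|(P-P_\theta)u_j|\bigr)\lesssim\frac{\eta\,n_j}N\sum_{1\le|l|\le n_j}c_j(l)\mu_\theta(H_l)+N^{-\infty}\lesssim\frac{\mu(m)}{\sqrt{N(j+1)}}.\qedhere
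\]
\end{proof}

\end{document}
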